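\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[Forcing the WLP for arbitrary equigenerated ideals]{Forcing the weak Lefschetz property for arbitrary equigenerated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which $\mu>n$ every artinian quotient of $\Bbbk[x_1,\ldots,x_n]$ by $\mu$ independent forms of degree $d$ has the weak Lefschetz property, except for four ternary forms of degree divisible by six and for eight quadrics in seven variables. This extends the classification of Altafi and Lundqvist from monomial ideals to all ideals.
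\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S=\Bbbk[x_1,\ldots,x_n]$, where $\Bbbk$ has characteristic zero. A graded artinian algebra $A=S/I$ has the \emph{weak Lefschetz property (WLP)} if, for a general linear form $\ell$, all the maps $\times\ell:A_i\to A_{i+1}$ have maximal rank. Numerical data sometimes force this property, and Migliore and Zanello \cite{MZ} found the Hilbert functions that do so. When $I$ is generated in one degree $d$, the simplest such datum is the number $\mu$ of minimal generators.

For monomial ideals the role of $\mu$ is understood. Mezzetti and Mir\'o-Roig \cite{MM} found the least $\mu$ for which $A_{d-1}\to A_d$ can fail to be injective, and Altafi and Boij \cite{AB} found the largest $\mu$ for which it can fail to be surjective. Altafi and Lundqvist \cite{AL} then determined the set $\Sigma_{n,d}$ of all $\mu$ for which some monomial ideal gives an algebra without the WLP.

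These results do not carry over to other ideals by Gr\"obner degeneration, because an initial ideal usually has generators of higher degree. For arbitrary ideals, Green's hyperplane restriction theorem gives the WLP when $\dim A_d\leq d$, which is about half the range known for monomial ideals. Other results treat very few generators. For complete intersections, $\mu=n$, the WLP is a long-standing conjecture. It holds in three variables \cite{HMNW}, for at most five quadrics \cite{AR}, and in a range of low degrees; see Boij, Migliore, Mir\'o-Roig, and Nagel \cite{BMMN} and Kuzmanovski \cite{Ku}. For $\mu=n+1$, Brenner and Kaid \cite{BK} treated three variables by means of syzygy bundles, and Boij and Lundqvist \cite{BL} settled the case of powers of general linear forms.

Our main result is a classification for $\mu>n$ with no assumption on the generators.

\begin{theorem}\label{thm:main}
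Let $n\geq3$ and $d\geq2$. Put
$$\alpha^*(n,d)=\begin{cases}
4&\text{if } n=3 \text{ and } 3\mid d,\\
5&\text{if } n=3 \text{ and } 3\nmid d,\\
6&\text{if } (n,d)=(4,2),\\
9&\text{if } (n,d)=(5,2),\\
n+1&\text{otherwise,}
\end{cases}$$
$$\beta^*(n,d)=\binom{n+d-1}{d}-\begin{cases}3(d-1)&\text{if } n=3,\\ 2d&\text{if } n\geq4,\end{cases}$$
and
$$\Sigma^*_{n,d}=\begin{cases}
[\alpha^*(6,2),\beta^*(6,2)]\setminus\{10\}=\{7,8,9,11,\ldots,17\}&\text{if } (n,d)=(6,2),\\
[\alpha^*(n,d),\beta^*(n,d)]&\text{otherwise.}\end{cases}$$
Let $n<\mu\leq\binom{n+d-1}{d}$, and assume that $(n,d,\mu)$ is neither $(7,2,8)$ nor of the form $(3,6k,4)$.
\begin{enumerate}
\item If $\mu\notin\Sigma^*_{n,d}$, then $S/I$ has the WLP for every artinian ideal $I$ minimally generated by $\mu$ forms of degree $d$.
\item If $\mu\in\Sigma^*_{n,d}$, then $S/I$ fails the WLP for some such ideal.
\end{enumerate}
\end{theorem}

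\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

The main content is part (1). It shows that for $n\geq4$ the bound of Altafi and Boij holds for all ideals, and that the isolated gap at ten quadrics in six variables found in \cite{AL} is not special to monomials. In three variables the monomial bound is false for general ideals whenever $d\geq4$ is even, and the correct bound does not depend on the parity of $d$.

We do not decide the excluded triples, nor the case $\mu=n$. The case $(n,d,\mu)=(6,2,10)$ uses, at one step, the Eisenbud--Green--Harris conjecture as proved in the recent preprint \cite{O}. Nothing else in the paper depends on that preprint.

\section{Preliminaries and an overview of the paper}

We write $\HF(A,i)=\dim A_i$ and call $\times\ell:A_i\to A_{i+1}$ the map \emph{in degree $i$}. If it is surjective in one degree, it is surjective in all higher degrees. If $I$ is generated in degree $d$, it is injective in all degrees below $d-1$. Its rank for general $\ell$ is unchanged by field extension, so in Sections \ref{sec:tool} and \ref{sec:presence} we take $\Bbbk$ algebraically closed.

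The ring $S$ acts on $\Bbbk[X_1,\ldots,X_n]$ by differentiation, written $f\circ F$. The map $\times\ell:A_{e-1}\to A_e$ fails to be surjective exactly when some form $F\neq0$ of degree $e$ is annihilated by $I+(\ell)$. The algebra $G_F=S/\Ann(F)$ is Gorenstein of socle degree $e$. If $\HF(G_F,j)=1$ for some $0<j<e$, then $F$ is a power of a linear form. If $I$ is artinian and generated in degree $d$, then $I_d$ has no common zero in $\mathbb P^{n-1}$. Thus $I_d$ contains a regular sequence of length $n$, and it annihilates no nonzero $d$-th power of a linear form.

We use the following two results.

\begin{theorem}\label{thm:AL}\cite[Theorem 1.1]{AL}
Let $n\geq 3$ and $d\geq 2$. The WLP fails for some artinian ideal minimally generated by $\mu$ monomials of degree $d$ if and only if $\mu\in\Sigma_{n,d}$. In our notation, $\Sigma_{n,d}$ is obtained from $\Sigma^*_{n,d}$ by removing the following values:
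\begin{itemize}
\item[(a)] $\mu=\beta^*(3,d)$, if $n=3$ and $d\geq4$ is even;
\item[(b)] $\mu=n+2$, if $d=2$ and $n\geq7$ is odd;
\item[(c)] $\mu=n+1$, if $(n,d)=(4,3)$, or if $d=2$ and $n\geq6$;
\item[(d)] $\mu=4$, if $n=3$ and $6\mid d$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:AR}\cite[Theorem 1]{AR}
An artinian complete intersection of quadrics in at most five variables has the WLP.
\end{theorem}

In particular, for $n\in\{4,5\}$, the map in degree $2$ is surjective for general $\ell$ on every artinian algebra defined by quadrics.

\subsection*{Outline of the techniques}
A relation that holds for a general linear form can be differentiated with respect to that form, and this produces further elements of the ideal. The idea is used for complete intersections and Gorenstein algebras by Alzati and Re \cite{AR} and by Bricalli, Favale, and Pirola \cite{BFP}. It also underlies the stability of generic initial ideals \cite{Gr}. We formulate it for a moving space of linear forms, and compare the resulting dimension counts with the fact that $I_d$ has no common zero.

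\subsection*{Organization of the paper}
Section \ref{sec:tool} contains the differentiation lemma. Section \ref{sec:failure} supplies the failing algebras that cannot be monomial. Section \ref{sec:presence} proves the WLP in all cases of part (1). The pieces are assembled in Section \ref{sec:proof}, and Section \ref{sec:final} comments on the excluded triples.

\section{Restricting to a moving linear subspace}\label{sec:tool}

Let $V\subset S_e$ and $N\subset S_1$ be subspaces, and put $\bar S=S/(N)$. We identify $(N)^i/(N)^{i+1}$ with $\bar S\otimes\Sym^iN$, and let
$$V^i\subset\bar S_{e-i}\otimes\Sym^iN$$
be the image of $V\cap(N)^i$. Then $\dim V=\sum_i\dim V^i$. Each $t\in\Hom(N,\bar S_1)$ extends to an $\bar S$-linear derivation $\partial_t$ of $\bar S\otimes\Sym N$.

\begin{lemma}\label{lem:move}
Let $\mathcal N$ be an irreducible subvariety of a Grassmannian of subspaces of $S_1$. Let $N\in\mathcal N$ be general, with tangent space $T\subset\Hom(N,\bar S_1)$. Then $\partial_tV^i\subset V^{i-1}$ for all $t\in T$ and $i\geq1$.
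\end{lemma}

\begin{proof}
On a dense open subset of $\mathcal N$ the spaces $V\cap(N)^i$ form a vector bundle. Let $y_1,\ldots,y_c$ be a basis of $N$, and lift each $t(y_j)$ to $S_1$. Any $f\in V\cap(N)^i$ extends in the direction $t$ to an element
$$f+\varepsilon f'=\sum_{|a|=i}(g_a+\varepsilon g'_a)\prod_j\bigl(y_j+\varepsilon t(y_j)\bigr)^{a_j},\qquad\varepsilon^2=0,$$
with $f'\in V$. The coefficient of $\varepsilon$ shows that $f'\in(N)^{i-1}$, and that the class of $f'$ modulo $(N)^i$ is $\partial_t$ applied to the class of $f$.
\end{proof}

Now let $N=\langle\ell\rangle$ with $\ell$ general, and let $V=I_e$. Then $V^{e-j}=J_j\,\ell^{e-j}$, where
$$J_j=\text{the image in }\bar S\text{ of }\{g\in S_j:\ell^{e-j}g\in I\},\qquad 0\leq j\leq e.$$
The first part of the next corollary is familiar from generic initial ideals.

\begin{corollary}\label{cor:J}
We have $\bar S_1J_j\subset J_{j+1}$ for $j<e$, and
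$$\dim I_e=\sum_{j=0}^e\dim J_j,\qquad\HF(S/I,e)=\sum_{j=0}^e\dim\bar S_j/J_j.$$
If a form $F\neq0$ of degree $e$ is annihilated by $I+(\ell)$, then $J_j\circ F=0$ for all $j$. In particular, $\HF(S/I,e)\geq\dim G_F$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:move} to $\mathcal N=\mathbb P(S_1)$, where $t(\ell)$ is an arbitrary element of $\bar S_1$. If $g\in J_j$, then $\bar S_{e-j}g\subset J_e$ annihilates $F$, so $g\circ F=0$.
\end{proof}

\section{Non-monomial ideals and the failure of the WLP}\label{sec:failure}

We go through items (a), (b), and (c) of Theorem \ref{thm:AL}.

\subsection{The case $n=3$}
The construction uses a pencil of binary forms whose Jacobian is a square.

\begin{proposition}\label{prop:even}
Let $d=2m\geq4$ and $S=\Bbbk[x,y,z]$. Put
$$f_1=\frac{x^{2m}}{2m-1}+\frac{2x^my^m}{m-1}-y^{2m},\qquad f_2=xy^{2m-1},\qquad g=y^{m-1}(x^m+y^m).$$
Then $I=(z^3S_{d-3},f_1,f_2,zg)$ is artinian, it has $\beta^*(3,d)$ minimal generators, and $S/I$ fails the WLP.
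\end{proposition}

\begin{proof}
The ideal is artinian because it contains $z^d$ and the coprime binary forms $f_1,f_2$. The degree $d$ part of $S/(z^3)$ has dimension $3d$, and $f_1,f_2,zg$ are independent in it. So $\HF(S/I,d)=3d-3$, which gives the number of generators. Since $\HF(S/I,d-1)=\binom{d+1}{2}\geq3d-3$, it suffices to show that the map in degree $d-1$ is not surjective.

Write a general linear form as $\ell=z-c(x-x_0y)$ with $c\neq0$, and set $y=1$. The degree $d$ part of $S/(I,\ell)$ becomes the quotient of $\Bbbk[x]/(x-x_0)^3$ by the span of $f_1$, $f_2$, and $(x-x_0)g$. The determinant of their Taylor coefficients at $x_0$ is
$$\det\begin{pmatrix}f_1&f_1'&f_1''/2\\f_2&f_2'&f_2''/2\\0&g&g'\end{pmatrix}=g'W-\tfrac12gW',\qquad W=f_1f_2'-f_1'f_2.$$
Here $W=f_1-xf_1'=-(x^m+1)^2=-g^2$, so the determinant vanishes and the quotient is nonzero.
\end{proof}

\subsection{The case $n\geq4$}

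\begin{proposition}\label{prop:n+2}
For every odd $n\geq7$ there is an artinian ideal minimally generated by $n+2$ quadrics whose quotient fails the WLP.
\end{proposition}

\begin{proof}
Let
\begin{align*}
A'&=\Bbbk[x_1,\ldots,x_4]/(x_1^2,\ldots,x_4^2,(x_1+\cdots+x_4)^2),\\
A''&=\Bbbk[x_5,x_6,x_7]/(x_5^2,x_6^2,x_7^2,x_5x_6).
\end{align*}
Their Hilbert functions are $(1,4,5)$ and $(1,3,2)$, the first by Stanley's theorem \cite{St}. So $A'\otimes A''$, which is defined by nine quadrics, has Hilbert function $(1,7,19,23,10)$. A general linear form $\ell'+\ell''$ annihilates the nonzero element $\ell'^2-\ell'\ell''+\ell''^2$, because $\ell'^3=\ell''^3=0$. Thus the WLP fails in degree $2$.

By \cite[Corollary 3.1]{AL}, failure of the WLP is preserved by tensoring with $\Bbbk[y_1,y_2]/(y_1^2,y_2^2)$. This gives all larger odd $n$.
\end{proof}

Item (c), apart from the triple $(7,2,8)$, is covered by a theorem of Boij and Lundqvist.

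\begin{theorem}\label{thm:BL}\cite[Theorem 1.1]{BL}
Let $n\geq4$ and $d\geq2$. The quotient of $S$ by the $d$-th powers of $n+1$ general linear forms fails the WLP unless $(n,d)\in\{(4,2),(5,2),(5,3),(7,2)\}$.
\end{theorem}

\section{Presence of the WLP}\label{sec:presence}

\subsection{The case $\mu>\beta^*(n,d)$}

\begin{theorem}\label{thm:surj}
Let $d\geq2$, and let $A=S/I$, where $I$ is a homogeneous ideal such that $I_d$ has no common zero. Suppose that $\times\ell:A_{d-1}\to A_d$ is not surjective for general $\ell$. Then $\HF(A,d)\geq2d$. If $n=3$, then also $\HF(A,d)\geq3(d-1)$.
\end{theorem}

\begin{proof}
Take $\ell$ general, and let $F\neq0$ be a form of degree $d$ annihilated by $I+(\ell)$. It is not a power of a linear form, so $\HF(G_F,j)\geq2$ for $0<j<d$. Corollary \ref{cor:J} gives $\HF(A,d)\geq\dim G_F\geq2d$.

Let $n=3$. We may assume $d\geq4$, since $2d\geq3(d-1)$ otherwise. The annihilator of $F$ in the binary ring $\bar S=S/(\ell)$ is a complete intersection of degrees $s$ and $d+2-s$, where $2\leq s\leq d+2-s$. If $s\geq3$, then $\dim G_F=s(d+2-s)\geq3(d-1)$ and we are done.

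So let $s=2$, and let $q\in\bar S_2$ be the quadric annihilating $F$. Then $J_j\subset q\bar S_{j-2}$ for $j\leq d-1$. If this inclusion is strict for all $2\leq j\leq d-1$, Corollary \ref{cor:J} gives
$$\HF(A,d)\geq1+2+3(d-2)+1=3d-2.$$
If it is an equality for one such $j$, the same corollary gives
\begin{equation}\label{eq:q}
q\bar S_{d-3}\subset J_{d-1}.
\end{equation}
We show that this is impossible.

The forms in $I_d$ define a finite morphism $\varphi$ from $\mathbb P^2$ onto a surface $X$. Let $Z$ be the length two subscheme $q=0$ of the line $\ell=0$. The hyperplane $\Ann(F)_d$ of $\bar S_d$ contains both $J_d$ and $q\bar S_{d-2}$. Hence $I_d$ restricts to a one-dimensional space on $Z$, that is, $\varphi$ contracts $Z$ to a point.

Let $X^\circ$ be a smooth dense open subset of $X$ over which $\varphi$ is \'etale. The pairs of distinct points in fibres over $X\setminus X^\circ$ form a family of dimension at most one. So do the contracted non-reduced schemes of length two. Indeed, they are supported on the ramification locus, and $d\varphi$ is zero at only finitely many points because $\varphi$ contracts no curve. A general line contains no member of either family. Therefore $Z=\{P_1,P_2\}$, with $P_1\neq P_2$ and $\varphi(P_1)=\varphi(P_2)\in X^\circ$. For each nonzero $f\in I_d$, the curve $f=0$ is the pullback of a hyperplane section of $X$, so its germs at $P_1$ and $P_2$ are formally isomorphic.

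As $d\geq4$, there is $a\in\bar S_{d-3}$ with $a(P_1)=0$ and $a(P_2)\neq0$. By \eqref{eq:q} there is $f=\ell g\in I_d$ such that $g$ restricts to $qa$ on the line. This restriction has a simple zero at $P_2$, so $f=0$ has an ordinary node there. It has a multiple zero at $P_1$, so the quadratic part of $f$ at $P_1$ is a scalar multiple of $\ell^2$. Thus $P_1$ is not a node, a contradiction.
\end{proof}

\subsection{The case $\mu<\alpha^*(n,d)$}

We first bound the number of generators needed for injectivity to fail. For monomial ideals, see \cite{MM}; for complete intersections, injectivity is \cite[Corollary 4]{AR}.

\begin{proposition}\label{prop:inj}
Let $n\geq3$, and let $I$ be an artinian ideal minimally generated by $\mu$ forms of degree $d\geq2$. Suppose that the map in degree $d-1$ on $S/I$ is not injective for general $\ell$. Then $\mu\geq2n-2$. If $d=2$ and $n\geq5$, then $\mu\geq2n-1$.
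\end{proposition}

\begin{proof}
We have $I_d\cap(\ell)\neq0$, so by Corollary \ref{cor:J} there is a nonzero $g\in J_{d-1}$, and $J_d$ contains the $(n-1)$-dimensional space $g\bar S_1$. The locus $\ell=g=0$ has dimension $n-3$ and $J_d$ has no common zero on it. This requires $n-2$ further forms in $J_d$. Hence $\mu\geq1+(n-1)+(n-2)$.

Suppose that $d=2$, $n\geq5$, and $\mu=2n-2$, so that equality holds throughout. Then $I_2\cap(\ell)$ is spanned by a single product $\ell g$, where $g$ is a linear form independent of $\ell$. Moreover, $C=S/(I,\ell,g)$ is defined by $n-2$ quadrics in $n-2$ variables.

Choose $g=g(\ell)$ as a regular function on an open subset of $S_1$. Write $g_m$ and $g_{mm}$ for its first and second derivatives in the direction $m\in S_1$. Differentiating $\ell g\in I_2$ twice gives
$$2mg_m+\ell g_{mm}\in I_2,$$
so $mg_m=0$ in $C$. Since $n-2<2(n-2)-2$, the first part shows that a general $m$ acts injectively on $C_1$. Thus $g_m\in\langle\ell,g\rangle$ for general $m$, and by linearity for all $m$.

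The image of $\ell\mapsto[g(\ell)]$ in $\mathbb P(S_1)$ is therefore a point, or a curve whose tangent line at $[g(\ell)]$ passes through $[\ell]$. The tangent lines of a curve sweep out at most a surface, so they cannot contain a general $[\ell]$. Hence $[g]$ is constant and $gS_1\subset I$. Since $I$ needs $n-1$ more generators modulo $g$, we get $\mu\geq2n-1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
The WLP holds for every artinian quotient by five quadrics in four variables, and by at most eight quadrics in five variables.
\end{corollary}

\begin{proof}
The map in degree $1$ is injective by Proposition \ref{prop:inj}, and the map in degree $2$ is surjective by Theorem \ref{thm:AR}.
\end{proof}

For three variables we record a consequence of the work of Brenner and Kaid.

\begin{proposition}\label{prop:BK}
Let $n=3$ and $3\nmid d$. If $I$ is artinian and minimally generated by four forms of degree $d$, then $S/I$ has the WLP.
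\end{proposition}

\begin{proof}
By \cite[Theorems 2.2 and 3.3]{BK}, the WLP can fail only if the rank three syzygy bundle is semistable and its splitting type $a_1\geq a_2\geq a_3$ on a general line has $a_1-a_3\geq2$. The Grauert--M\"ulich theorem then gives $a_1-a_2=a_2-a_3=1$. Hence $-4d=a_1+a_2+a_3=3a_2$, contrary to $3\nmid d$.
\end{proof}

\subsection{The case of ten quadrics in six variables}

We need the following case of the Eisenbud--Green--Harris conjecture.

\begin{theorem}\label{thm:EGH}\cite{O}
In characteristic zero, a homogeneous ideal of $S$ containing a regular sequence of $n$ quadrics has the Hilbert function of a monomial ideal containing $x_1^2,\ldots,x_n^2$.
\end{theorem}

\begin{proposition}\label{prop:gap}
Let $n=6$, and let $I$ be an artinian ideal minimally generated by ten quadrics. Then $A=S/I$ has the WLP.
\end{proposition}

\begin{proof}
The map in degree $1$ is injective by Proposition \ref{prop:inj}. Suppose that the map in degree $2$ is not surjective for general $\ell$. Consider the variety of pairs $([\ell],[F])$, where $F$ is a cubic annihilated by $I+(\ell)$. Fix a component that dominates $\mathbb P(S_1)$, and take a general pair in it. Let $G=G_F$, with Hilbert function $(1,r,r,1)$, and let $N=\Ann(F)_1$. Then $\dim N=6-r$, and $r\leq5$ since $\ell\in N$.

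No nonzero derivative $x\circ F$ is a square, whereas every pencil of binary quadrics contains a square. It follows that $r\geq3$, and that for nonzero subspaces $K,L\subset G_1$,
\begin{equation}\label{eq:KL}
KL=0\quad\Longrightarrow\quad\dim L\leq r-2,\ \text{ with equality only if }\dim K=1.
\end{equation}
Indeed, $K\circ F$ is a space of quadrics of dimension $\dim K$ in $r-\dim L$ variables.

If $r=5$, then $\HF(A,3)\geq12$ by Corollary \ref{cor:J}. But $\HF(A,2)=11$, and by the Kruskal--Katona theorem a graph with eleven edges has at most ten triangles. So Theorem \ref{thm:EGH} gives $\HF(A,3)\leq10$. Hence $r\in\{3,4\}$.

Let $\mathcal N$ be the closure of the set of spaces $N$ arising from general pairs. Let $T\subset\Hom(N,G_1)$ be its tangent space at $N$. For $y\in N$ define $M_y:T\to G_1$ by $M_yt=t(y)$.

\medskip
{\bf Step 1. $M_y$ is surjective for general $y\in N$, and nonzero for all $y\neq0$.}

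The spaces in $\mathcal N$ cover a dense subset of $S_1$, so the first claim follows from generic smoothness. In particular, $\dim\mathcal N\geq r$.

Suppose that the second claim fails. On an open subset of $\mathcal N$ choose a nonzero $y(N)\in N$ with $M_{y(N)}=0$, depending regularly on $N$. Its derivatives lie in $N$. Let $\gamma$ be the dimension of the image of $N\mapsto[y(N)]$. Then a general $N$ contains the affine tangent space $\Lambda$ of the image at $[y(N)]$, and $\dim\Lambda=\gamma+1$. A general fibre of the map has dimension at least $r-\gamma$. It lies in the Grassmannian of $(6-r)$-dimensional spaces containing a fixed $\Lambda$. Therefore
$$\gamma\leq5-r\quad\text{and}\quad r-\gamma\leq r(5-r-\gamma),$$
which leaves $\gamma=0$ or $(r,\gamma)=(3,1)$.

If $\gamma=0$, one fixed linear form $y$ annihilates all the cubics $F$. Then the map in degree $2$ on $A/yA$ is not surjective for general $\ell$, contradicting Theorem \ref{thm:AR}.

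If $(r,\gamma)=(3,1)$, let $U$ be the image of $I_2$ in $S/(\Lambda)$, a ring in four variables. Write $N=\Lambda+\langle x\rangle$, where $[x]$ moves in a family of dimension at least two. The image $U^0$ of $U$ modulo $x$ has no common zero and lies in the three-dimensional space of ternary quadrics annihilating $F$. So it is spanned by a regular sequence. Apply Lemma \ref{lem:move} to $U$ and this family. A nonzero element of $U^1$ would give two independent quadrics in $U^0$ with a common factor. Thus $U^1=0$, and then $U^2=0$ by the same lemma. So $\dim U=3$, which is impossible since $U$ has no common zero in $\mathbb P^3$.

\medskip
{\bf Step 2. A dimension count.}

For $\omega$ in $G_1\otimes N$ or $\Sym^2N$, let $\omega(t)\in G_2$ be the result of replacing each $y\in N$ by $t(y)$ and multiplying. Put
\begin{align*}
P&=\{\omega\in G_1\otimes N:\omega(t)=0\text{ for all }t\in T\},\\
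Q&=\{\omega\in\Sym^2N:\omega(t)=0\text{ for all }t\in T\}.
\end{align*}
Apply Lemma \ref{lem:move} to $V=I_2$ and $\mathcal N$. The space $V^0$ lies in the $\binom r2$-dimensional space of quadrics of $\bar S=S/(N)$ that annihilate $F$. Hence $V^1\subset P$ and $V^2\subset Q$, and
\begin{equation}\label{eq:PQ}
\dim P+\dim Q\geq10-\binom r2.
\end{equation}

We prepare two tools for contradicting \eqref{eq:PQ}. The first is that
\begin{equation}\label{eq:braid}
\text{if $M_y$ is surjective and $yy'\in Q$, then $y'=0$.}
\end{equation}
To see this, identify a complement of $\ker M_y$ in $T$ with $G_1$ by means of $M_y$. Then $t\cdot M_{y'}t=0$ for all $t\in G_1$. The trilinear map $(t,t',t'')\mapsto t\cdot M_{y'}t'\cdot t''\in G_3$ is skew in $t,t'$ and symmetric in $t,t''$, so it is zero. Thus $M_{y'}$ vanishes on every complement, hence on $T$, and $y'=0$ by Step 1.

For the second, let $y_0,y_1\in N$ be independent, with $M_{y_0}$ surjective. By Step 1 there is a complement of $\ker M_{y_0}$ on which $M_{y_1}$ is not a multiple of $M_{y_0}$. Identify it with $G_1$ by means of $M_{y_0}$, so that $M_{y_1}$ becomes a non-scalar endomorphism $M$ of $G_1$. Put
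$$E=\{x\in G_1:\text{ there is }x'\in G_1\text{ with }x\cdot Mt=x'\cdot t\text{ for all }t\in G_1\}.$$
The map $u_0\otimes y_0+u_1\otimes y_1\mapsto u_1$ embeds $P\cap(G_1\otimes\langle y_0,y_1\rangle)$ in $E$.

\medskip
{\bf Step 3. The case $r=4$.}

Here $\dim N=2$, so $\dim P\leq\dim E$. By \eqref{eq:KL}, nonzero subspaces $K,L$ with $KL=0$ satisfy $\dim K+\dim L\leq3$.

Suppose that $E=G_1$. Then $x\cdot Mt\cdot t'$ is symmetric in $t,t'$ for every $x$, so $Mt\cdot t'=t\cdot Mt'$. For an eigenvalue $c$ of $M$ this gives $\ker(M-c)\cdot\im(M-c)=0$, which is impossible. Hence $\dim P\leq3$, and $Q\neq0$ by \eqref{eq:PQ}.

Suppose that $yy'\in Q$ with $y,y'$ independent. Polarizing $M_yt\cdot M_{y'}t=0$ gives $KL=0$ for $K=M_{y'}(\ker M_y)$ and $L=\im M_y$. Some linear combination of $M_y$ and $M_{y'}$ is surjective, so $\dim K+\dim L\geq4$. Also $0<\dim L<4$ by Step 1 and \eqref{eq:braid}. This is again impossible.

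So every element of $Q$ is a square, and $Q=\langle y_1^2\rangle$ for some $y_1$. The image of $M_{y_1}$ has square zero, so it is a line $\langle z\rangle$. Use this $y_1$ to define $M$ and $E$; then $M$ has rank one. For $x\in E$, the corresponding $x'$ annihilates the three-dimensional space $\ker M$. Thus $x'=0$ and $xz=0$, and \eqref{eq:KL} gives $\dim E\leq2$. Hence $\dim P+\dim Q\leq3$, contradicting \eqref{eq:PQ}.

\medskip
{\bf Step 4. The case $r=3$.}

Here $\dim N=3$. Let $\mathcal M\cong G_1$ be the space of multiplication maps $G_1\to G_2$. By \eqref{eq:KL}, its nonzero elements have rank at least two. We view $E$ as $\{\xi\in\mathcal M:\xi M\in\mathcal M\}$ and claim that $\dim E\leq1$.

Otherwise the map $E\to\mathcal M/E$, $\xi\mapsto\xi M$, has a kernel, so there is $\xi\neq0$ with $\xi,\xi M,\xi M^2\in\mathcal M$. By the Cayley--Hamilton theorem their span is stable under composition with $M$. It therefore contains some $\xi'\neq0$ with $\xi'(M-c)=0$ for a scalar $c$, which forces $M-c$ to have rank one. For every $\eta\in E$, the map $\eta(M-c)\in\mathcal M$ then has rank at most one, so it is zero. Thus $E$ annihilates $\im(M-c)$, contradicting \eqref{eq:KL}.

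The claim gives $\dim P\leq4$, and so $\dim Q\geq3$ by \eqref{eq:PQ}.

Assume first that $T$ contains an invertible map, and use it to identify $N$ with $G_1$. Every invertible $t\in T$ embeds $Q$ in the net of conics annihilating $F$. So $Q$ is this net, $\dim P=4$, and every invertible $t\in T$ preserves the net. The net contains $V^0$, so it is spanned by a regular sequence and determines $F$ up to a scalar. Since $\dim T\geq3$, the plane cubic $F=0$ has a stabilizer of dimension at least two in $\mathrm{PGL}_3$.

Among plane cubics that are not cones, only the triangle and the union of a conic with a tangent line have this property. The latter has a square among its derivatives. So in suitable coordinates $F=X_1X_2X_3$ and $G=\Bbbk[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$. The invertible elements of $T$ form a connected subset of the stabilizer containing the identity, so $T$ is the space of diagonal matrices. Then $P$ is spanned by the three tensors $x_i\otimes x_i$, contradicting $\dim P=4$.

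Assume finally that all maps in $T$ are singular. By the classification of spaces of matrices of rank at most two \cite{EH}, one of the following holds: the maps have a common kernel; their images lie in a common plane; $T$ is equivalent to the space of skew-symmetric $3\times3$ matrices; or some plane $H\subset N$ is mapped by all of $T$ into a fixed line $\langle z\rangle$. Step 1 excludes the first three possibilities.

So let $H=\langle y_1,y_2\rangle$ and $M_{y_i}t=c_i(t)z$. The functionals $c_1,c_2$ are independent by Step 1. Choose $y_0\notin H$ with $M_{y_0}$ surjective. An element $\sum u_i\otimes y_i$ of $P$ satisfies
$$u_0\cdot M_{y_0}t+z\bigl(c_1(t)u_1+c_2(t)u_2\bigr)=0\quad\text{for all }t\in T.$$
Thus $u_0$ annihilates the nonzero space $M_{y_0}(\ker c_1\cap\ker c_2)$, and if $u_0=0$, then $zu_1=zu_2=0$. By \eqref{eq:KL}, $\dim P\leq3$.

If $z^2\neq0$, then $Q\cap\Sym^2H=0$. If $z^2=0$, then $\Sym^2H\subset Q$, and equality holds by \eqref{eq:braid}, since $\Sym^2N=\Sym^2H\oplus y_0N$. In both cases $\dim Q\leq3$. Hence $\dim P+\dim Q\leq6$, contradicting \eqref{eq:PQ}.

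So the map in degree $2$ is surjective, and $A$ has the WLP.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\leavevmode

{\bf The case $\mu\notin\Sigma^*_{n,d}$.}
If $\mu>\beta^*(n,d)$, then $\HF(S/I,d)=\binom{n+d-1}{d}-\mu$ is below the bound of Theorem \ref{thm:surj}. The map in degree $d-1$ is then surjective, and the WLP follows.

If $n<\mu<\alpha^*(n,d)$, then either $(n,\mu)=(3,4)$ and $3\nmid d$, or $(n,d,\mu)=(4,2,5)$, or $(n,d)=(5,2)$ and $\mu\leq8$. Proposition \ref{prop:BK} and Corollary \ref{cor:small} cover these cases. The one remaining triple is $(6,2,10)$, which is Proposition \ref{prop:gap}.

\medskip
{\bf The case $\mu\in\Sigma^*_{n,d}$.}
If $\mu\in\Sigma_{n,d}$, Theorem \ref{thm:AL} provides a monomial example. Otherwise $\mu$ falls under one of the four items of that theorem. Item (a) is Proposition \ref{prop:even}, and item (b) is Proposition \ref{prop:n+2}. Item (c) is Theorem \ref{thm:BL}, except for the excluded triple $(7,2,8)$. Item (d) is excluded by hypothesis.
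\end{proof}

The smallest case in which the two upper bounds differ is the following.

\begin{example}
Let $n=3$ and $d=4$. Then $\Sigma_{3,4}=\{5\}$, while $\Sigma^*_{3,4}=\{5,6\}$. So every artinian quotient by six quartic monomials has the WLP. By Proposition \ref{prop:even}, the quotient by
$$(xz^3,\ yz^3,\ z^4,\ x^4+6x^2y^2-3y^4,\ xy^3,\ x^2yz+y^3z)$$
does not: its Hilbert function begins $1,3,6,10,9$, and the map in degree $3$ is never surjective. With seven or more independent quartics, the WLP holds for every artinian quotient.
\end{example}

\section{A final remark}\label{sec:final}

Monomial ideals have the WLP in both excluded cases, by Theorem \ref{thm:AL}, and we know of no other ideal that fails it there.

For $(3,6k,4)$, the proof of Proposition \ref{prop:BK} shows that a failing ideal must have a semistable syzygy bundle with generic splitting type $(-8k+1,-8k,-8k-1)$. For $(7,2,8)$, the map in degree $1$ is injective by Proposition \ref{prop:inj}. If the WLP conjecture holds for complete intersections of seven quadrics, then the map in degree $3$ is surjective, and only the map in degree $2$ remains to be examined.

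\end{document}
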